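\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Absence of Embedded Mass Shells:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of De Roeck, Fr\"ohlich and Pizzo
that a non-relativistic particle, weakly coupled to a massless scalar
Bose field, has no regular embedded mass shell away from the boundary of
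the energy-momentum spectrum. The proof combines the pull-through formula
with one scaling identity. It needs neither regularity of the mass shell
nor an infrared regularization, and it shows that, for almost every total
momentum $P$ with $|P|>1$, all eigenvalues of the fiber Hamiltonian lie
within $\cO(|g|)$ of $|P|-\frac12$, where $g$ is the coupling constant.
\end{abstract}

\section{Introduction}

We consider a non-relativistic particle of mass one, linearly coupled with
strength $g$ to massless scalar bosons of speed one. The total momentum
$P$ is conserved. At $g=0$ the particle has the mass shell $E=\frac12P^2$.
For $|P|>1$ this shell lies inside the continuous spectrum, which begins
at $|P|-\frac12$. The particle then outruns the bosons, and at $g\neq0$
Cerenkov radiation should destroy the shell. De Roeck, Fr\"ohlich and
Pizzo \cite{DFP} proved that, for small $g$, a mass shell whose
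eigenvectors have a bounded derivative in $P$ can survive only near the
surface $E=|P|-\frac12$. They bound the boson number scale by scale and
cone by cone, using two families of virial identities, and then test the
eigenvalue equation against trial states.

We derive their theorem from two facts. First, for almost every $P$, the
particle has mean velocity at most one along $P$ in every eigenstate. This
holds for all $g\neq0$ and requires no bound on the boson number. Second,
an eigenstate with this property has energy $|P|-\frac12+\cO(|g|)$. The
resulting statement is stronger than that of \cite{DFP}: nothing is
assumed about the dependence of the eigenvectors on $P$, the remaining
strip of energies is narrower, and the infrared condition $\beta>11/2$ is
relaxed to $\beta>-1$, which includes the physical value $\beta=-1/2$.

In the literature since \cite{DFP}, the spectrum in the Cerenkov region
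has been studied by Mourre theory, for massive bosons \cite{MR,DS} and for
a friction model whose bosons do not propagate in the space where the
particle moves \cite{DFS,DS}. These results do not cover the present
model, and we know of no other proof of the theorem of \cite{DFP}.

Several of our ingredients are known. The pull-through formula is a
standard means of excluding ground states in infrared singular models
\cite{F,HH,Dam}. There the obstruction is a singularity at boson momentum
$k=0$; here it is a singularity on the Cerenkov cone, which we expose by
testing the formula against eigenvectors of nearby fibers. The fiber
virial identity, and its use in locating the energy, appear in
\cite[Theorem V.4 and the subsequent Remark]{DFP}. We prove that identity
by Weidmann's method of finite dilations \cite{W}.

As in \cite{DFP}, eigenvalues very close to $|P|-\frac12$ are not
excluded. We also leave open whether the exceptional null set of momenta
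is empty.

\section{Description of the model and result}

\subsection{Hilbert space}

At fixed total momentum the state space is the boson Fock space $\cF$ over
$L^2(\RR^3)$. Its elements are sequences $\Psi=(\psi_n)_{n\ge0}$ of
symmetric functions, and $\Omega$ denotes the vacuum. The field energy
$H^f$ and the field momentum $P^f$ multiply $\psi_n$ by $\sum_j|k_j|$ and
by $\sum_jk_j$, so that $|P^f|\le H^f$. For almost every $k\in\RR^3$ we
set
\[
(b_k\Psi)_n(k_1,\dots,k_n):=\sqrt{n+1}\,\psi_{n+1}(k,k_1,\dots,k_n).
\]
Then
\begin{equation}\label{eq:Hf}
\int|k|\,\|b_k\Psi\|^2\,d^3k=(\Psi,H^f\Psi)<\infty
\qquad\text{for }\Psi\in\dom(H^f).
\end{equation}
For real $f$, the field operator $\phi(f):=\int f(k)(b_k^*+b_k)\,d^3k$
obeys the standard bound
\begin{equation}\label{eq:field}
\|\phi(f)\Psi\|\le2\|f\|_*\,\|(H^f+1)^{1/2}\Psi\|,\qquad
\|f\|_*^2:=\int\big(1+|k|^{-1}\big)f(k)^2\,d^3k.
\end{equation}

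\subsection{Hamiltonians}

The fiber Hamiltonian at total momentum $P\in\RR^3$ is
\begin{equation}
H_P:=\tfrac12(P-P^f)^2+H^f+g\phi(\rho),\qquad g\in\RR\setminus\{0\}.
\end{equation}
We make the following assumptions on the form factor.
\begin{itemize}
\item[(A1)] $\rho$ is real, rotation invariant and $C^1$ on
$\RR^3\setminus\{0\}$, and it vanishes for $|k|>\Lambda$.
\item[(A2)] $|\rho(k)|+|k|\,|\nabla\rho(k)|\le C|k|^\beta$ for some
$\beta>-1$.
\item[(A3)] There is $\Lambda_0>0$ such that $\rho(k)\ne0$ for
$0<|k|<\Lambda_0$.
\end{itemize}
The conditions of \cite[Section II.3]{DFP} are the special case
$\rho\in C^1(\RR^3)$, $\beta>11/2$, $\Lambda_0=\Lambda$.

Since $\|\rho\|_*<\infty$, the Kato--Rellich theorem shows that every
$H_P$ is self-adjoint on $\cD:=\dom(H^f)\cap\dom((P^f)^2)$. The vectors
with finitely many non-zero components, each of compact support, form a
core $\cD_0$. Rotations act on $\cF$ by a strongly continuous unitary
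representation $U$, and
\begin{equation}\label{eq:rot}
U(R)\,H_P\,U(R)^*=H_{RP}.
\end{equation}

\subsection{Result}

\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A3)} and let $0<|g|\le1$. There is a Lebesgue null set
$S\subset(1,\infty)$, which may depend on $g$, such that for
$|P|\in(1,\infty)\setminus S$ every eigenvalue $E$ of $H_P$ satisfies
\begin{equation}\label{eq:main}
\Big|E-\Big(|P|-\frac12\Big)\Big|\le C_\rho\,|g|\,|P|.
\end{equation}
The constant $C_\rho$ depends only on $\rho$.
\end{theorem}

The main theorem of \cite{DFP} is an immediate consequence.

\begin{corollary}[{\cite[Theorem II.1]{DFP}}]\label{cor:DFP}
Assume {\rm(A1)--(A3)}. Let $I=(1+\delta,\sigma)$ with $\delta>0$ and
$\sigma<\infty$, let $\Delta_I$ be a bounded interval, and let
$0<C_I,c_I<\infty$, $0<\gamma<1/4$ and $0<\epsilon<\gamma/4$. There is
$g_*>0$ such that, for $0<|g|<g_*$, no family of normalized eigenvectors
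$H_P\Psi_P=E_P\Psi_P$, $|P|\in I_g$, has all of the following properties:
\begin{itemize}
\item[\rm(i)] $I_g$ is an interval with $|I_g|\ge|g|^{\gamma/2}$;
\item[\rm(ii)] $I_g\subset I$, and $E_P\in\Delta_I$ for $|P|\in I_g$;
\item[\rm(iii)] $\Psi_P$ is differentiable and $\|\nabla_P\Psi_P\|<C_I$
for $|P|\in I_g$;
\item[\rm(iv)] $|E_P-(|P|-\frac12)|>c_I|g|^{\gamma/4-\epsilon}$ for
$|P|\in I_g$.
\end{itemize}
\end{corollary}

\begin{proof}
Since $\gamma/4-\epsilon<1$, we can choose $g_*\le1$ so that
$C_\rho\sigma|g|\le c_I|g|^{\gamma/4-\epsilon}$ for $|g|<g_*$. An interval
$I_g\subset I$ of positive length contains a point outside $S$. At that
point \eqref{eq:main} contradicts (iv).
\end{proof}

\subsection{Notation}

We write $\hat P:=P/|P|$ and fix a unit vector $e\in\RR^3$. The velocity
of the particle in the fiber $P$ is the operator $v:=P-P^f$. Given a
normalized eigenvector $\Psi$ of $H_P$, we put $\av{A}:=(\Psi,A\Psi)$ and
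call
\[
w:=\hat P\cdot\av{v}
\]
its \emph{forward velocity}. The letters $c,C$ denote positive constants
independent of $g$.

\subsection{Structure of the paper}

Section \ref{sec:strategy} contains two elementary identities and the idea
of the proof. Section \ref{sec:velocity} shows that $w\le1$ for almost
every $|P|$. Section \ref{sec:absence} converts this into \eqref{eq:main},
which completes the proof. The appendix is a supplement: since (A3) is
described in \cite{DFP} as a matter of convenience, we show there how it
can be weakened in Corollary \ref{cor:DFP}, and that it cannot simply be
dropped.

\section{Strategy of the proof}\label{sec:strategy}

\subsection{Technical tools}

\begin{lemma}[Pull-through formula]\label{lem:pull}
If $H_P\Psi=E\Psi$, then for almost every $k$ we have $b_k\Psi\in\cD$ and
\begin{equation}\label{eq:pull}
(H_{P-k}+|k|-E)\,b_k\Psi=-g\rho(k)\Psi .
\end{equation}
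\end{lemma}

\begin{proof}
Take the $(n+1)$-boson component of the eigenvalue equation, call its
first variable $k$, and multiply by $\sqrt{n+1}$. The result is the
$n$-boson component of \eqref{eq:pull}; the right-hand side is the term in
which $\phi(\rho)$ creates the boson $k$. By Fubini's theorem and
\eqref{eq:Hf}, for almost every $k$ all these equations hold and
$b_k\Psi\in\cF$. For such $k$,
\[
\big((H_{P-k}+|k|-E)\Phi,\,b_k\Psi\big)=-g\rho(k)\,(\Phi,\Psi)
\qquad\text{for all }\Phi\in\cD_0 .
\]
The claim follows because $\cD_0$ is a core for the self-adjoint operator
$H_{P-k}$.
\end{proof}

The second tool is a finite-difference Feynman--Hellmann formula. Suppose
that $H_P\Psi=E\Psi$ and $H_{P-se}\Phi=E'\Phi$, with $s\neq0$ and
$(\Phi,\Psi)\ne0$. The matrix element of
$H_P-H_{P-se}=s\,e\cdot v-\frac12s^2$ between $\Phi$ and $\Psi$ gives
\begin{equation}\label{eq:FH}
\frac{E-E'}{s}=\frac{(\Phi,\,e\cdot v\,\Psi)}{(\Phi,\Psi)}-\frac s2 .
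\end{equation}

\subsection{Description of strategy}

Let $\Psi$ be an eigenvector with $w>1$, and suppose that a fiber of
slightly smaller momentum has an eigenvector $\Phi$ close to $\Psi$. By
\eqref{eq:FH}, passing from $\Psi$ to $\Phi$ releases more energy than
momentum. Rotating $\Phi$ increases the momentum transfer and leaves the
energy unchanged. At some small angle the two match, and a single boson
can carry both away. At that angle \eqref{eq:pull} forces a pole in
$b_k\Psi$, which is not square integrable. By \eqref{eq:Hf}, such a $\Phi$
can therefore exist only in a null set of fibers. On the other hand, $\cF$
is separable, so eigenvectors cannot occupy a non-null set of fibers and
yet stay apart from each other. This is why no regularity in $P$ has to be
assumed.

\section{Velocity estimate}\label{sec:velocity}

In this section $g\neq0$ is arbitrary. We call $(p,\Psi)$ a \emph{fast
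pair} if $p>1$ and $\Psi$ is a normalized eigenvector of $H_{pe}$ with
$w>1$.

\begin{lemma}\label{lem:cone}
For every fast pair $(p,\Psi)$ there is $r>0$ such that, for almost every
$q\in(p-r,p)$, the operator $H_{qe}$ has no normalized eigenvector $\Phi$
with $\|\Phi-\Psi\|<r$.
\end{lemma}

\begin{proof}
Let $H_{pe}\Psi=E\Psi$. For a unit vector $n$ with polar angles
$(\theta,\varphi)$ about $e$, let $R_n$ be the rotation by the angle
$\theta$ that takes $e$ to $n$. Fix $\theta_1\in(0,\pi/2)$ so that
$\|U(R_n)\Psi-\Psi\|\le\frac14$ for $\theta\le\theta_1$.

The right-hand side of \eqref{eq:FH} tends to $w>1$ as $s\to0$ and
$\Phi\to\Psi$. Hence there is $r\in(0,\frac14)$ such that
\begin{equation}\label{eq:window}
p-q<E-E'<\min\{\Lambda_0,\;p\sin\theta_1\}
\end{equation}
whenever $q\in(p-r,p)$, $H_{qe}\Phi=E'\Phi$ and $\|\Phi-\Psi\|<r$.

We use the spherical coordinates $k=pe-qn$, in which $|k|\ge p-q$. By
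Lemma \ref{lem:pull}, \eqref{eq:Hf} and Fubini's theorem, almost every
$q\in(p-r,p)$ has the property that \eqref{eq:pull} holds for almost every
$n$ and
\begin{equation}\label{eq:finite}
\int\|b_{pe-qn}\Psi\|^2\,\sin\theta\,d\theta\,d\varphi<\infty .
\end{equation}
Fix such a $q$, and suppose that $H_{qe}\Phi=E'\Phi$ with $\|\Phi\|=1$ and
$\|\Phi-\Psi\|<r$.

The function $t(\theta):=|pe-qn|$ is Lipschitz with constant $q$, and it
satisfies $t(0)=p-q$ and $t(\theta_1)\ge p\sin\theta_1$. By
\eqref{eq:window} there is $\theta_0\in(0,\theta_1)$ with
$t(\theta_0)=E-E'$. By \eqref{eq:rot}, $\Phi_n:=U(R_n)\Phi$ is an
eigenvector of $H_{qn}=H_{pe-k}$ with eigenvalue $E'$. The scalar product
of \eqref{eq:pull} with $\Phi_n$ therefore reads
\begin{equation}
\big(t(\theta)-t(\theta_0)\big)\,(\Phi_n,b_k\Psi)
=-g\rho(k)\,(\Phi_n,\Psi).
\end{equation}
For $\theta\le\theta_1$ we have $\|\Phi_n-\Psi\|\le r+\frac14<\frac12$, so
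$|(\Phi_n,\Psi)|\ge\frac12$. Hence
\[
\|b_k\Psi\|\ge\frac{|g|\,|\rho(k)|}{2q\,|\theta-\theta_0|}
\qquad\text{for almost every $n$ with }\theta\le\theta_1 .
\]
Since $0<t(\theta_0)<\Lambda_0$, (A3) and the continuity of $\rho$ keep
$|\rho(k)|$ away from zero for $\theta$ near $\theta_0$. Thus the integral
in \eqref{eq:finite} diverges, a contradiction.
\end{proof}

\begin{theorem}\label{thm:velocity}
The set $S$ of all $p$ that belong to a fast pair is a Lebesgue null set.
\end{theorem}

\begin{proof}
Let $\{V_j\}$ be a countable base for the topology of $\RR\times\cF$, and
put
\begin{align*}
S_j&:=\{p:\ V_j\text{ contains a fast pair }(p,\Psi)\},\\
T_j&:=\{p\in S_j:\ S_j\cap(1,p)\text{ is a null set}\}.
\end{align*}
Every fast pair $(p,\Psi)$ lies in some $V_j$ contained in
$\{(q,\Phi):|q-p|<r,\ \|\Phi-\Psi\|<r\}$, with $r$ as in Lemma
\ref{lem:cone}. By that lemma $p\in T_j$. Thus $S\subset\bigcup_jT_j$.

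If $T_j$ is not empty, choose $p_m\in T_j$ with $p_m\to\sup T_j$. Apart
from at most one point, $T_j$ is covered by the null sets
$S_j\cap(1,p_m)$. Hence every $T_j$ is a null set, and so is $S$.
\end{proof}

\section{Absence of embedded mass shells}\label{sec:absence}

It remains to relate the energy of an eigenvector to its velocity. This
step does not use (A3).

\begin{lemma}\label{lem:virial}
Let $|g|\le1$, $p:=|P|\ge1$, $H_P\Psi=E\Psi$ and $\|\Psi\|=1$. There is a
constant $C_\rho$, depending only on $\rho$, such that
$\av{H^f}\le C_\rho\,p^2$ and
\begin{equation}\label{eq:energy}
-C_\rho|g|p\;\le\;E-\big(p-\tfrac12\big)\;\le\;(p-1)(w-1)+C_\rho|g|p .
\end{equation}
\end{lemma}

\begin{proof}
The dilations $(W_s\Psi)_n:=s^{3n/2}\psi_n(sk_1,\dots,sk_n)$ are unitary
and strongly continuous in $s>0$, and they map $\cD$ onto itself. With
$\rho_s(k):=s^{3/2}\rho(sk)$,
\[
H_P^{(s)}:=W_sH_PW_s^*=\tfrac12(P-sP^f)^2+sH^f+g\phi(\rho_s).
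\]
The vector $W_s\Psi$ is an eigenvector of $H_P^{(s)}$ with eigenvalue $E$,
so $(W_s\Psi,(H_P^{(s)}-H_P)\Psi)=0$. Dividing by $s-1$, we get
\[
\Big(W_s\Psi,\Big[H^f-P\cdot P^f+\frac{s+1}2(P^f)^2
+g\phi\Big(\frac{\rho_s-\rho}{s-1}\Big)\Big]\Psi\Big)=0 .
\]
As $s\downarrow1$, the quotient $(\rho_s-\rho)/(s-1)$ tends to
$\dot\rho:=\frac32\rho+k\cdot\nabla\rho$ at every $k\neq0$. By (A1) and
(A2) it is dominated by $C|k|^\beta\mathbf 1_{\{|k|\le\Lambda\}}$, so it
converges in $\|\cdot\|_*$. Using \eqref{eq:field}, we obtain the virial
identity
\begin{equation}\label{eq:virial}
\av{H^f}=\av{v\cdot P^f}-g\av{\phi(\dot\rho)}
=pw-\av{v^2}-g\av{\phi(\dot\rho)} .
\end{equation}

Since $pw-\av{v^2}\le pw-w^2\le p^2/4$, the number $h:=\av{H^f+1}^{1/2}$
satisfies $h^2\le1+p^2/4+2\|\dot\rho\|_*h$. Thus $h\le Cp$, and by
\eqref{eq:field} both $|\av{\phi(\rho)}|$ and $|\av{\phi(\dot\rho)}|$ are
at most $Cp$.

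Now write the energy first directly and then with the help of
\eqref{eq:virial}. Using $\frac12\av{v^2}\ge\frac12w^2\ge w-\frac12$ and
$\av{H^f}\ge\hat P\cdot\av{P^f}=p-w$, we find
\begin{align*}
E&=\tfrac12\av{v^2}+\av{H^f}+g\av{\phi(\rho)}
\;\ge\;(w-\tfrac12)+(p-w)-C|g|p,\\
E&=pw-\tfrac12\av{v^2}+g\av{\phi(\rho-\dot\rho)}
\;\le\;pw-(w-\tfrac12)+C|g|p .
\end{align*}
These are the two inequalities in \eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:rot} we may take $P=pe$. Let $S$ be the null set of Theorem
\ref{thm:velocity}. If $p>1$ and $p\notin S$, every normalized eigenvector
of $H_P$ has $w\le1$, and \eqref{eq:energy} gives \eqref{eq:main}.
\end{proof}

\section{Appendix: form factors with zeros}

The trial-state argument in \cite[Theorem V.1]{DFP} uses (A3) to ensure
that $\rho$ does not vanish identically on the surface
$|k|=2(P\cdot\hat k-1)$, uniformly for $|P|\in I$. For this it suffices
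that $\rho\not\equiv0$ on $\{|k|<2\delta\}$. We show that Lemmas
\ref{lem:pull} and \ref{lem:virial} cover this case too. Here we do use
(i) and (iii), and we follow the plan of \cite{FP,DFP}: a bound on the
boson number, then Fermi's golden rule. A single translation in $k$
replaces the decomposition into scales and cones.

\begin{proposition}
Let $\rho\in C^1(\RR^3)$. Then Corollary \ref{cor:DFP} remains true if
{\rm(A3)} is replaced by the condition that $\rho$ does not vanish
identically on $\{|k|<2\delta\}$.
\end{proposition}

\begin{proof}
Suppose that (i)--(iv) hold and that $|g|$ is small. Put
$\ell:=|g|^{\gamma/2}$, let $p_0$ be the midpoint of $I_g$, and let $B$ be
the open ball of radius $\ell/2$ about $p_0e$. For $P\in B$ set
$u_P:=(\Psi_P,v\Psi_P)$.

\emph{Step 1: the velocity.} By (iii) and \eqref{eq:FH}, which holds for
every direction $e$, the function $E_P$ is differentiable on $B$ with
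gradient $u_P$. Lemma \ref{lem:virial} gives $|u_P|\le|P|+\av{H^f}\le C$.
By (iv) and the lower bound in \eqref{eq:energy}, we have
$E_P-(|P|-\frac12)>c_I\ell^{1/2}$. The upper bound then gives
$\hat P\cdot u_P\ge1+c\,\ell^{1/2}$. Since $|\hat P-e|\le C\ell$ on $B$,
\begin{equation}\label{eq:fast}
e\cdot u_P\ge1+\ell\qquad\text{for all }P\in B .
\end{equation}

\emph{Step 2: upper bound on the boson number.} Choose a real
$f\in C_0^\infty(B)$ with $\|f\|_2=1$ and $\|\nabla f\|_2\le C/\ell$. For
$a>0$ let $\chi$ be the characteristic function of
$\{k:|k\times e|>a\}$. Define $\lambda(P,k):=E_P-|k|$ and
\[
F(P,k):=\chi(k)f(P)\,b_k\Psi_P,\qquad
G(P,k):=-g\chi(k)f(P)\rho(k)\,\Psi_P .
\]
Both $F$ and $G$ belong to $L^2(\RR^6;\cF)$; for $F$ this follows from
\eqref{eq:Hf} and Lemma \ref{lem:virial}. Formula \eqref{eq:pull} says
that $(H_{P-k}-\lambda)F=G$.

Let a subscript $s$ denote evaluation at $(P+se,k+se)$, with $s>0$ smaller
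than the distance from $\supp f$ to $\partial B$. This shift changes
neither $H_{P-k}$ nor $\chi$. Since $H_{P-k}$ is symmetric,
\[
(\lambda_s-\lambda)\,(F_s,F)=(F_s,G)-(G_s,F).
\]
We integrate over $P$ and $k$, shift the variables in the first term on
the right, and take real parts. Using (iii) and $\nabla\rho\in L^2$, we
get
\[
\operatorname{Re}\int\frac{\lambda_s-\lambda}{s}\,(F_s,F)
=\operatorname{Re}\int\Big(F,\frac{G_{-s}-G_s}{s}\Big)
\le\frac{C|g|}{\ell}\,\|F\|_2 ,
\]
with $C$ independent of $a$. As $s\downarrow0$, $F_s\to F$ in $L^2$, while
$(\lambda_s-\lambda)/s$ stays bounded and tends to
$e\cdot u_P-e\cdot\hat k$, which is at least $\ell$ by \eqref{eq:fast}.
Hence $\|F\|_2\le C|g|\ell^{-2}$. We let $a\downarrow0$ by monotone
convergence. Since $\|f\|_2=1$, there is a $P\in B$ with
\begin{equation}\label{eq:number}
\nu:=\int\|b_k\Psi_P\|^2\,d^3k\le C|g|^{2-2\gamma}\le C|g|^{3/2}.
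\end{equation}

\emph{Step 3: lower bound on the boson number.} Fix this $P$. As $\nu$ is
the mean number of bosons, $|(\Omega,\Psi_P)|^2\ge1-\nu\ge\frac14$. For
every $Q$ we have $\|(H_Q-\frac12Q^2)\Omega\|=|g|\,\|\rho\|_2$. In
particular $|E_P-\frac12P^2|\le2|g|\,\|\rho\|_2$, and the scalar product
of \eqref{eq:pull} with $\Omega$ yields
\[
\tfrac12|g|\,|\rho(k)|\le\big(|D(k)|+3|g|\,\|\rho\|_2\big)\|b_k\Psi_P\|,
\qquad D(k):=|k|\big(1+\tfrac12|k|-P\cdot\hat k\big).
\]
Choose a compact interval $J\subset(0,2\delta)$ of positive length such
that $\rho(k)\ne0$ for $|k|\in J$. For these $k$ the number
$\mu_k:=(1+\frac12|k|)/|P|$ lies in $(0,1)$. The set
\[
\{k:\ |k|\in J,\ \ \mu_k-|g|\le\hat P\cdot\hat k\le\mu_k\}
\]
has volume $2\pi|g|\int_Jt^2\,dt$. On it $|D(k)|\le C|g|$, and therefore
$\|b_k\Psi_P\|\ge c$ almost everywhere. Thus $\nu\ge c|g|$, which
contradicts \eqref{eq:number} for small $|g|$.
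\end{proof}

\noindent\textbf{Remark.} Some condition of this kind is necessary.
Suppose that $\delta<1$ and that $\rho(k)=0$ for $|k|\le\kappa$, where
$\kappa>2\delta$. The Fock space over $\{|k|\ge\kappa\}$ then reduces
$H_P$. Let $1<p=|P|<\min\{2,1+\kappa/2\}$. On the orthogonal complement of
$\Omega$ in that space we have $H^f\ge\kappa$, so the uncoupled
Hamiltonian is bounded below there by
\[
\inf_{t\ge\kappa}\big[\tfrac12(p-t)_+^2+t\big]
\ge\min\big\{p,\ \tfrac12p^2+\kappa(1+\tfrac\kappa2-p)\big\}>\tfrac12p^2 .
\]
Thus $\frac12p^2$ is a simple isolated eigenvalue of the reduced operator
at $g=0$. For all small $g$, analytic perturbation theory produces a mass
shell on a fixed subinterval of $I$ that satisfies (i)--(iv), provided
$\Delta_I$ is large enough.

\end{document}
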